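\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{asm}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Bias}{\operatorname{Bias}}
\newcommand{\bpost}{\hat\beta_{post}}
\newcommand{\bpre}{\hat\beta_{pre}}
\newcommand{\blo}{\underline{b}}
\newcommand{\bhi}{\overline{b}}
\newcommand{\eps}{\varepsilon}

\title{When Does Testing for Pre-trends Exacerbate Bias?\\
Sharp Bounds for an Arbitrary Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

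\begin{abstract}
Reporting a difference-in-difference estimate only when the pre-period coefficients are insignificant changes its expectation. \citet{roth2018} showed that this adds to the bias from a monotone trend when the coefficients are equicorrelated, and conjectured that the same is true under limited serial correlation. I give sharp bounds on the pre-test bias for every covariance matrix and every pre-trend. The bias lies between the smallest and the largest of $2^K$ regression adjustments, one for each subset of the $K$ pre-period coefficients. The same two numbers bound the shift in every conditional quantile of the estimator. This yields a necessary and sufficient condition for pre-testing to exacerbate bias whichever coefficients are tested. I use it to prove the conjecture, to determine how weak the serial correlation must be as $K$ grows, and to show that for stationary AR(1) errors no restriction on the autoregressive root is needed.
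\end{abstract}

\section{Introduction}

A difference-in-difference estimate is usually reported together with evidence that the treated and control groups were on similar paths before treatment. If designs that fail this check are abandoned, then the relevant distribution of the estimate is its distribution given that the check was passed. When there is a real difference in trends, passing requires sampling error that hides it. That error is correlated with the error in the treatment effect estimate, so the check creates a bias of its own, which I call the pre-test bias.

The direction of this bias is known in one benchmark case. \citet[Proposition 3]{roth2018} proves that an upward pre-trend produces an upward pre-test bias if all of the event-study coefficients have the same variance and the same positive pairwise correlation. The pre-test then reinforces the bias from the trend itself. This covariance structure describes independent cross-sections of equal precision, and it excludes most panels. Roth conjectures that the conclusion survives when errors are serially correlated, provided the correlation is not too large.

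In this paper I remove the restriction on the covariance matrix. For each subset $S$ of the $K$ pre-period coefficients, let $b_S$ be the bias that would result from conditioning on the coefficients in $S$ being \emph{exactly} zero. Each $b_S$ is given by a linear regression formula. My main result, Proposition \ref{prop:main}, is that the bias from any test requiring each coefficient to lie in an interval centered at zero is between $\min_S b_S$ and $\max_S b_S$. It holds for every covariance matrix, every pre-trend and all critical values, and neither bound can be improved.

The question of sign thus reduces to linear algebra. Pre-testing exacerbates the bias from every upward trend, whichever coefficients are tested, if and only if every regression of the post-period coefficient on a subset of the pre-period coefficients has nonnegative slopes. There is a weaker condition of the same kind for monotone trends.

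I then apply these conditions to panel data. Roth's conclusion holds for stationary AR(1) errors with any root in $(-1,1)$. For general stationary errors with autocorrelations $\rho_j$, it holds whenever $\sum_j|\rho_j|\le 1/(K+8)$, which proves the conjecture. It can fail at any value of this sum between $1/K$ and $1$, so the threshold is asymptotically exact. For monotone trends there are also conditions that do not tighten with $K$: it is enough that $\sum_j j|\rho_j|<1/6$, or that the first differences of the errors be negatively correlated with one another.

\medskip
\noindent\textbf{Related Literature.} The closest work is \citet{roth2018} and its published successor, \citet{roth2022}, which also signs the bias under homoskedasticity. \citet{dcdh} use the Gaussian correlation inequality to show that conventional intervals are conservative after a pre-test when the design is valid. They also give conditions under which pre-testing does not reduce coverage when the design is invalid. \citet{mh} construct a different pre-test, with intervals that are valid conditional on passing it. To my knowledge, sharp bounds on the pre-test bias for a general covariance matrix have not been given before.

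One special case is within reach of classical tools. If the inverse of the covariance matrix has nonpositive off-diagonal entries, the normal density is totally positive, and the weak sign of the bias follows from the stochastic comparison results in \citet{kr}. This covers independent errors and AR(1) errors with a nonnegative root, though in general not a negative root. The bounds here require no form of positive dependence.

The proof draws on several earlier ideas. \citet{lc} observed that a regression estimate under independent normal priors is a weighted average of $2^K$ restricted estimates. Lemma \ref{lem:hull} is this fact (see also \citealp{bt}), and Proposition \ref{prop:main} extends it from Gaussian weights to hard thresholds. Expressing a covariance through the solution of an elliptic equation goes back to \citet{hs}. \citet{cfp} construct such representations variationally, and \citet{kmp} obtain related uniform bounds on the displacement of perturbed log-concave measures by Langevin coupling. The trace inequality in Lemma \ref{lem:calc} is of the kind used for gradient estimates in optimal transport \citep{dmsv}. What is new in the argument is the use of a \emph{nonlinear} elliptic equation, designed so that the resulting vector field is confined to the polytope of Leamer and Chamberlain.

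\section{Intuition}

Suppose first that $K=1$, and that the pre-period coefficient has mean $\mu<0$. Without a test, its estimation error averages zero. With an extremely strict test, the estimate must be near zero, so its error is near $-\mu$. An ordinary test produces an average error between these values. Multiplying by the slope from regressing the post-period error on the pre-period error gives the range of the pre-test bias.

With $K$ coefficients there are $2^K$ extreme tests, since each coefficient can be ignored or forced to zero. It is not obvious that they bracket all of the others. They do if a design is accepted with probability $\exp(-\sum_k d_k\hat\beta_{-k}^2)$. The conditional distribution is then normal, its mean solves a linear system, and Cramer's rule writes that mean as an average over the extreme tests.

A significance test behaves as if $d_k$ were zero inside the acceptance interval and infinite at its ends. The weights then vary with the data, and there is no single linear system to solve. The proof instead follows the conditional distribution as the pre-trend is turned on gradually. It shows that this change can be described, up to an arbitrarily small error, by a flow whose velocity is everywhere an average of the $2^K$ velocities generated by the extreme tests. Because the constraint applies to the whole flow, it controls quantiles as well as means.

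\section{Theoretical Results}

\subsection{Preliminary Set-Up}

I use the normal model of \citet{roth2018}. Period $0$ is the reference period, and the event-study coefficients satisfy
\[
\begin{pmatrix}\bpost\\ \bpre\end{pmatrix}\sim
\mathcal N\left(\begin{pmatrix}\beta_{post}\\ \mu\end{pmatrix},\ \Sigma\right),
\qquad
\Sigma=\begin{pmatrix}\Sigma_{11}&\Sigma_{12}\\ \Sigma_{21}&\Sigma_{22}\end{pmatrix},
\]
where $\bpre=(\hat\beta_{-1},\dots,\hat\beta_{-K})'$ and $\Sigma$ is positive definite. The scalar $\bpost$ may be any one post-period coefficient or an average of several. Write $e=\bpost-\beta_{post}$ and $Y=\bpre-\mu$ for the estimation errors, and $[K]=\{1,\dots,K\}$. A subscript on $\Prb$ or $\E$ indicates the value of the pre-trend $\mu$.

A \emph{rectangle} is a product $B=I_1\times\dots\times I_K$ of closed, possibly unbounded intervals with nonempty interiors. It is \emph{symmetric} if $B=-B$. For $S\subseteq[K]$, let $B_{NS}(S)$ be the symmetric rectangle on which no $\hat\beta_{-k}$ with $k\in S$ is significant at level $\alpha\in(0,1)$. The test studied by Roth is $B_{NS}=B_{NS}([K])$. The pre-test bias is
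\[
\Bias(\mu;B)=\E_\mu\big[\bpost\,\big|\,\bpre\in B\big]-\beta_{post}.
\]

For $S\subseteq[K]$, let $w^S\in\R^K$ contain the population slopes from regressing $e$ on $Y_S=(Y_k)_{k\in S}$, with zeros outside $S$. In particular $w^\emptyset=0$ and $w^{[K]}=\Sigma_{22}^{-1}\Sigma_{21}$. Define
\[
b_S(\mu)=\E[e\mid Y_S=-\mu_S]=-\mu'w^S,\qquad
\blo(\mu)=\min_{S}b_S(\mu),\qquad \bhi(\mu)=\max_S b_S(\mu).
\]
Since the empty set is included, $\blo(\mu)\le0\le\bhi(\mu)$.

\subsection{Results for an arbitrary covariance matrix}

\begin{prop}[Sharp bounds on the pre-test bias]\label{prop:main}
For every positive definite $\Sigma$ and every $\mu\in\R^K$:
\begin{enumerate}
\item For every symmetric rectangle $B$,
\[
\blo(\mu)\ \le\ \Bias(\mu;B)\ \le\ \bhi(\mu).
\]
\item For every rectangle $B$, every $\nu\in\R^K$ and every $x\in\R$,
\[
\Prb_\nu\big(e+\blo(\mu)>x\,\big|\,\bpre\in B\big)\le
\Prb_{\nu+\mu}\big(e>x\,\big|\,\bpre\in B\big)\le
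\Prb_\nu\big(e+\bhi(\mu)>x\,\big|\,\bpre\in B\big).
\]
\item Every number in $(\blo(\mu),\bhi(\mu))$ equals $\Bias(\mu;B)$ for some bounded symmetric rectangle $B$. Also, for each fixed $\alpha$ and $S$,
\[
\lim_{s\to\infty}s^{-1}\Bias(s\mu;B_{NS}(S))=b_S(\mu).
\]
\item If $B$ is a bounded symmetric rectangle, the first inequality in part 1 is strict whenever $b_{[K]}(\mu)>\blo(\mu)$, and the second is strict whenever $b_{[K]}(\mu)<\bhi(\mu)$.
\end{enumerate}
\end{prop}

Part 1 bounds the bias without reference to the critical values or to which coefficients were examined. Part 2 says that adding $\mu$ to the pre-trend moves each conditional quantile of $e$ by an amount in $[\blo(\mu),\bhi(\mu)]$. Part 3 shows that the bounds are sharp, and that testing at a conventional level does not improve them uniformly in the size of the trend. Part 4 supplies strict inequalities.

As an example, take Roth's simulation design with $K=8$ and a linear trend of slope $0.065$. There $b_S=0.065\sum_{k\in S}k/(|S|+1)$, so the bounds are $0$ and $0.341$. The pre-test bias implied by his Table 2 is $0.213$.

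Researchers also test averages and fitted slopes of the pre-period coefficients. The bounds extend to any finite collection of such contrasts, even if they are linearly dependent.

\begin{cor}[Tests of linear contrasts]\label{cor:contrast}
Let $A$ be an $N\times K$ matrix with nonzero rows, and let $B=\{x:Ax\in B_0\}$ for a symmetric rectangle $B_0\subseteq\R^N$. Then $\Bias(\mu;B)$ lies between the minimum and the maximum over $S\subseteq[N]$ of
\[
-\Sigma_{12}A_S'(A_S\Sigma_{22}A_S')^{+}A_S\mu .
\]
Here $A_S$ consists of the rows in $S$, $+$ denotes the Moore--Penrose inverse, and the value for $S=\emptyset$ is $0$.
\end{cor}

Part 2 also has implications for inference. As in \citet{rr}, write $\beta_{post}=\tau+\delta$, where $\tau$ is the treatment effect, and suppose that $(\delta,\mu)$ is known to lie in a bounded set $\mathcal D$.

\begin{cor}[Conditional coverage]\label{cor:ci}
Let $\ell=\inf_{\mathcal D}\{\delta+\blo(\mu)\}$, $u=\sup_{\mathcal D}\{\delta+\bhi(\mu)\}$ and $z>0$. For every symmetric rectangle $B$ and every $(\delta,\mu)\in\mathcal D$, the interval
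\[
\Big[\bpost-u-z\sqrt{\Sigma_{11}},\ \ \bpost-\ell+z\sqrt{\Sigma_{11}}\Big]
\]
contains $\tau$ with probability at least $2\Phi(z)-1$ conditional on $\bpre\in B$, where $\Phi$ is the standard normal CDF.
\end{cor}

This interval can be computed without knowing which rectangular test was used. For $\mathcal D=\{0\}$ it is the conventional interval, whose conditional validity is shown by \citet{dcdh}.

\subsection{Results on the direction of the bias}

For a given $\mu$, Proposition \ref{prop:main} shows that the bias is nonnegative for all symmetric rectangles exactly when every $b_S(\mu)$ is nonnegative. I now turn to classes of trends. Call $\mu$ \emph{upward} if $\mu_k<0$ for all $k$, which is Roth's hypothesis. Call it \emph{monotone upward} if $0>\mu_1>\dots>\mu_K$. Downward trends are handled by reversing signs.

\begin{asm}[Nonnegative slopes]\label{asm:slopes}
$w^S_k\ge0$ for all $S$ and $k$.
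\end{asm}

\begin{asm}[Nonnegative cumulative slopes]\label{asm:tails}
$W^S_j:=\sum_{k\ge j}w^S_k\ge0$ for all $S$ and $j$.
\end{asm}

Both are restrictions on $\Sigma$ alone, and the first implies the second. Under Roth's equicorrelation assumption, $w^S$ is a positive constant on $S$, so both hold.

\begin{prop}[Necessary and sufficient conditions]\label{prop:sign}
Fix any $\alpha\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item[(a)] Assumption \ref{asm:slopes} holds.
\item[(b)] $\Bias(\mu;B)\ge0$ for every upward $\mu$ and every symmetric rectangle $B$.
\item[(c)] $\Bias(\mu;B_{NS}(S))\ge0$ for every upward $\mu$ and every $S\subseteq[K]$.
\end{enumerate}
If they hold and $\Sigma_{12}\neq0$, then for every upward $\mu$,
\begin{equation}\label{eq:roth}
\E_\mu[\bpost\mid\bpre\in B_{NS}]>\beta_{post}
\quad\text{and}\quad
\E_\mu[\tilde\beta_{post}\mid\bpre\in B_{NS}]>\beta_{post},
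\end{equation}
where $\tilde\beta_{post}=\bpost-\Sigma_{12}\Sigma_{22}^{-1}\bpre$. All of these statements remain true with Assumption \ref{asm:tails} in place of Assumption \ref{asm:slopes} and ``monotone upward'' in place of ``upward.''
\end{prop}

The inequalities \eqref{eq:roth} are the conclusion of Proposition 3 in \citet{roth2018}. If $\Sigma_{12}=0$, there is no pre-test bias. Note that (c) ranges over the sets of coefficients that might be tested. For the single test $B_{NS}$, the proof shows that the restriction on $w^{[K]}$ is necessary, but I do not claim that the restrictions on smaller sets are.

\section{Serially Correlated Errors}

Let $\eps_t$ be the sampling error in the difference between the treated and control means in period $t$, so that $e=\eps_1-\eps_0$ and $Y_k=\eps_{-k}-\eps_0$. In a balanced panel of independent units with a common error process, $\eps_t$ has the same autocorrelations as the individual errors. Components that do not vary over time cancel. When $\eps_t$ is stationary, I write $\rho_j$ for its autocorrelations, and sums over $j$ run from $1$ to $K+1$.

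\begin{prop}[Upward trends]\label{prop:up}
Assumption \ref{asm:slopes} holds and $\Sigma_{12}\ne0$, so that \eqref{eq:roth} holds for every upward trend, in each of the following cases:
\begin{enumerate}
\item The $\eps_t$ are independent, with arbitrary positive variances.
\item $\eps_t$ is a stationary AR(1) process with any root $\rho\in(-1,1)$.
\item $\eps_t$ is stationary and $\sum_j|\rho_j|\le1/(K+8)$.
\end{enumerate}
\end{prop}

Part 3 is a quantitative form of Roth's conjecture. Part 2 shows that, for the most common model of serial correlation, the qualification in the conjecture is unnecessary.\footnote{For fixed $\rho<0$ and $\Var(\eps_t)=1$, the $(1,2)$ entry of $\Sigma_{22}^{-1}$ tends to $-\rho/(1-\rho^2)>0$ as $K\to\infty$. The coefficients are therefore not totally positive in long panels.} More can be said if the trend is monotone.

\begin{prop}[Monotone trends]\label{prop:mono}
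For every $K$, Assumption \ref{asm:tails} holds in each of the following cases:
\begin{enumerate}
\item $\Cov(\eps_t-\eps_{t-1},\,\eps_s-\eps_{s-1})\le0$ for all $s\ne t$.
\item $\eps_t$ is stationary and $\sum_j j|\rho_j|<1/6$. In this case also $\Sigma_{12}\neq0$.
\end{enumerate}
\end{prop}

The condition in part 1 allows strong dependence. For stationary errors it says that $1,\rho_1,\rho_2,\dots$ is a convex sequence. It is preserved under independent sums, so it covers any combination of white noise, a random walk and AR(1) components with nonnegative roots.

The next result shows that weak serial correlation is not enough if ``weak'' is defined without regard to the number of periods or to the lags involved.

\begin{prop}[Reversals]\label{prop:rev}
Fix any $\alpha\in(0,1)$, and let $\eps_t$ be stationary.
\begin{enumerate}
\item Suppose $K\ge2$, $\rho_1=\dots=\rho_K=0$ and $\rho_{K+1}=-a$ with $1/K<a<1$. Then $\Bias(\mu;B_{NS})<0$ for some monotone upward $\mu$.
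\item Suppose $0<|\rho_1|<1/2$ and $\rho_j=0$ for $j\geq2$. Then for all sufficiently large $K$, $\Bias(\mu;B_{NS})<0$ for some upward $\mu$.
\end{enumerate}
\end{prop}

By part 1, the best possible bound on $\sum_j|\rho_j|$ in Proposition \ref{prop:up} lies between $1/(K+8)$ and $1/K$. It also shows that the weights $j$ in Proposition \ref{prop:mono} cannot be replaced by weights of smaller order, although I do not claim that the constant $1/6$ is optimal. Part 2 shows that an arbitrarily weak MA(1) component can reverse the sign in a long panel.

\section{Conclusion}

The bias from a rectangular test for pre-trends is a ratio of high-dimensional integrals, but its range is determined by finitely many regressions. A researcher who has a covariance matrix and a hypothesized trend can therefore bound the bias, and check whether its sign is guaranteed, without specifying the critical values. In the standard models of serial correlation considered here, the pre-test adds to the bias from a monotone trend. The results are exact in the normal model with known covariance; I have not studied the effect of estimating $\Sigma$.

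\appendix
\section{Proofs}

The first four lemmas establish a covariance inequality, from which Proposition \ref{prop:main} follows. In these lemmas, $Q$ is a symmetric positive definite $K\times K$ matrix with smallest eigenvalue $\lambda$, and $m\in\R^K$. For $S\subseteq[K]$, let $z^S$ be the unique vector with
\[
z^S_k=m_k\quad(k\in S),\qquad (Qz^S)_k=0\quad(k\notin S),
\]
and let $\Delta$ be the convex hull of the $z^S$. If $Y\sim\mathcal N(0,Q^{-1})$, then $z^S=\E[Y\mid Y_S=m_S]$.

\begin{lem}\label{lem:hull}
If $(Qp)_k(p_k-m_k)\le0$ for every $k$, then $p\in\Delta$.
\end{lem}

\begin{proof}
For each $k$ there is $t_k\in[0,1]$ with $(1-t_k)(Qp)_k+t_kp_k=t_km_k$. Regard these equations as a linear system in $p$. When $t$ is the indicator of $S$, the system has solution $z^S$ and determinant $d_S=\det Q_{S^cS^c}>0$, with $d_{[K]}=1$.

The $k$th row of the augmented matrix is affine in $t_k$. Put $t_S=\prod_{k\in S}t_k\prod_{k\notin S}(1-t_k)$. By multilinearity, the determinant is $\sum_St_Sd_S>0$, and the $j$th numerator in Cramer's rule is $\sum_St_Sd_Sz^S_j$. Hence $p=\sum_St_Sd_Sz^S/\sum_St_Sd_S$.
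\end{proof}

Fix $M>\max_{z\in\Delta}\max_k|(Qz)_k|$. For $\theta\in\R^K$, let $\bar\theta$ be the nearest point of $[-M,M]^K$, and define
\[
\psi_1(\theta)=\max_{p\in\R^K}\Big\{\theta'p-\tfrac12p'Qp-M\sum_k|p_k-m_k|\Big\},\qquad
\psi_2(\theta)=\tfrac12|\theta-\bar\theta|^2 .
\]
Both functions are convex and continuously differentiable. Since $\psi_1$ is the conjugate of a $\lambda$-strongly convex function, $\nabla\psi_1(\theta)$ is the maximizing $p$, and $\nabla\psi_1$ is $\lambda^{-1}$-Lipschitz. The gradient $\nabla\psi_2(\theta)=\theta-\bar\theta$ is $1$-Lipschitz.

\begin{lem}\label{lem:signs}
Let $\bar p=\nabla\psi_1(\bar\theta)$ and $q=\nabla\psi_2(\theta)$. Then $\bar p\in\Delta$, and for every nonnegative diagonal matrix $H$,
\[
q'\big[Q\bar p+H(\bar p-m)\big]\ge0 .
\]
\end{lem}

\begin{proof}
The first-order condition for $\bar p$ is $(Q\bar p)_k=\bar\theta_k-Ms_k$, where $s_k\in[-1,1]$ and $s_k$ is the sign of $\bar p_k-m_k$ when this is nonzero. Since $|\bar\theta_k|\le M$, we get $(Q\bar p)_k(\bar p_k-m_k)\le0$. So $\bar p\in\Delta$ by Lemma \ref{lem:hull}.

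If $q_k>0$, then $\bar\theta_k=M$, so $(Q\bar p)_k=M(1-s_k)\ge0$. Also $\bar p_k\ge m_k$: otherwise $(Q\bar p)_k=2M$, which contradicts $\bar p\in\Delta$ and the choice of $M$. The case $q_k<0$ is symmetric. Thus $q_k(Q\bar p)_k\ge0$ and $q_k(\bar p_k-m_k)\ge0$ for each $k$.
\end{proof}

Let $V_1,\dots,V_K:\R\to\R$ be convex $C^2$ functions with bounded second derivatives. Let $\pi$ be the probability measure with density proportional to $\exp(-U)$, where
\[
U(y)=\tfrac12y'Qy+\sum_kV_k(y_k).
\]
Then $\nabla^2U=Q+H$, with $H(y)$ the diagonal matrix of the $V_k''(y_k)$, and $\lambda I\preceq Q+H\preceq\Lambda I$ for some finite $\Lambda$.

In the next two lemmas, expectations are taken under $\pi$ and $\|\cdot\|$ is the norm of $L^2(\pi)$. The Sobolev space of functions with $j$ locally square-integrable weak derivatives is $W^{j,2}_{loc}$. For a vector field $\zeta$, write $D\zeta$ for its Jacobian and $\mathcal A\zeta=\zeta'\nabla U-\Div\zeta$. Integration by parts gives $\E[f\,\mathcal A\zeta]=\E[\zeta'\nabla f]$ for $f,\zeta\in W^{1,2}_{loc}$ when either has compact support.

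\begin{lem}\label{lem:calc}
\leavevmode
\begin{enumerate}
\item If $\xi,\zeta\in W^{1,2}_{loc}$ are vector fields and $\zeta$ has compact support, then
\[
\E[\mathcal A\xi\,\mathcal A\zeta]=\E\big[\tr(D\xi\,D\zeta)+\zeta'(Q+H)\xi\big].
\]
\item If $\varphi\in W^{2,2}_{loc}$ and $F,G$ are convex functions with Lipschitz gradients, then
\[
\tr\big(D(\nabla F\circ\nabla\varphi)\,D(\nabla G\circ\nabla\varphi)\big)\ge0\quad\text{almost everywhere.}
\]
\end{enumerate}
\end{lem}

\begin{proof}
For smooth fields, $\partial_j\mathcal A\xi=((Q+H)\xi)_j+\mathcal A(\partial_j\xi)$. Two integrations by parts give
\[
\E[\mathcal A\xi\,\mathcal A\zeta]=\sum_j\E[\zeta_j\,\partial_j\mathcal A\xi]
=\E[\zeta'(Q+H)\xi]+\sum_{i,j}\E[\partial_i\zeta_j\,\partial_j\xi_i].
\]
Part 1 follows by approximation in $W^{1,2}$ on a neighborhood of the support of $\zeta$.

For part 2, let $X=\nabla^2\varphi$, which is symmetric. If $F$ and $G$ are smooth, the expression is $\tr(\nabla^2F\cdot X\nabla^2GX)$. This is the trace of a product of two positive semidefinite matrices, so it is nonnegative.

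In general, let $F_n$ and $G_l$ be mollifications. They are convex, and their gradients converge uniformly and have bounded Lipschitz constants. Hence $D(\nabla F_n\circ\nabla\varphi)\to D(\nabla F\circ\nabla\varphi)$ weakly in $L^2_{loc}$, and likewise for $G_l$. Integrate the inequality for $(F_n,G_l)$ against a nonnegative test function. Since the trace is bilinear, we may let $n\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{lem}[Covariance inequality]\label{lem:cov}
Let $g(y)=\sum_km_kV_k'(y_k)$. For every $C^1$ function $f$ with bounded gradient,
\[
\Cov(f,g)\le\E\Big[\max_{z\in\Delta}z'\nabla f\Big].
\]
\end{lem}

\begin{proof}
Let $L=(1+\Lambda/\lambda)/\lambda$. For $\eta\in(0,1]$, put
\[
\psi(\theta)=\psi_1(\theta)+L\psi_2(\theta)+\tfrac\eta2|\theta|^2 .
\]
Then $\psi$ is $\eta$-strongly convex and $\nabla\psi$ is Lipschitz.

\emph{Step 1: representing the covariance.} Let $\mathcal H$ be the Hilbert space of $\varphi\in W^{1,2}_{loc}$ with $\varphi,\nabla\varphi\in L^2(\pi)$. Since $\nabla^2U\succeq\lambda I$, the inequality of \citet[Theorem 4.1]{bl} gives $\Var(\varphi)\le\lambda^{-1}\|\nabla\varphi\|^2$ on $\mathcal H$. Also $g\in L^2(\pi)$, because $\nabla g=Hm$ is bounded. The functional
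\[
\varphi\mapsto\E[\psi(\nabla\varphi)]-\Cov(\varphi,g)
\]
is therefore convex, continuous and coercive on the mean-zero subspace of $\mathcal H$. Let $\varphi$ be a minimizer, and set $\theta=\nabla\varphi$, $\xi=\nabla\psi(\theta)$ and $q=\nabla\psi_2(\theta)$. These fields lie in $L^2(\pi)$, and the first-order condition is
\begin{equation}\label{eq:EL}
\Cov(f,g)=\E[\xi'\nabla f]\qquad\text{for all }f\in\mathcal H .
\end{equation}
The remaining steps show that $\xi$ is within $O(\eta)$ of a field with values in $\Delta$.

\emph{Step 2: local regularity.} By \eqref{eq:EL}, $-\Div\xi=g_0$ in the sense of distributions, where $g_0=g-\E g-\xi'\nabla U\in L^2_{loc}$. Let $\partial^h$ be a difference quotient in a coordinate direction, with $0<|h|\le1$, and let $\chi\in C_c^\infty$. Testing against $-\partial^{-h}(\chi^2\partial^h\varphi)$ gives
\[
\int(\partial^h\xi)'\,\nabla(\chi^2\partial^h\varphi)\,dy=-\int g_0\,\partial^{-h}(\chi^2\partial^h\varphi)\,dy .
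\]
We have $(\partial^h\xi)'\partial^h\theta\ge\eta|\partial^h\theta|^2$, and $|\partial^h\xi|$ is at most a constant times $|\partial^h\theta|$. The $L^2(dy)$ norm of a difference quotient is at most that of the gradient, on a slightly larger set. By Cauchy--Schwarz, $N_h=(\int\chi^2|\partial^h\theta|^2dy)^{1/2}$ thus satisfies $\eta N_h^2\le C(N_h+1)$, with $C$ independent of $h$.

It follows that $\varphi\in W^{2,2}_{loc}$. Hence $\xi,q\in W^{1,2}_{loc}$, with $|D\xi|\le C_1|\nabla^2\varphi|$ for some constant $C_1$, and $\mathcal A\xi=g-\E g$ almost everywhere.

\emph{Step 3: an integral inequality.} Let $R=Q\xi+H(\xi-m)$, which lies in $L^2(\pi)$. For $\zeta\in\{\xi,q\}$ and $\chi\in C_c^\infty$, integration by parts gives $\E[\mathcal A\xi\,\mathcal A(\chi^2\zeta)]=\E[\chi^2\zeta'Hm]$. Comparing this with part 1 of Lemma \ref{lem:calc},
\begin{equation}\label{eq:bochner}
\E\big[\chi^2\tr(D\xi\,D\zeta)\big]+\E[\chi^2\zeta'R]=-2\,\E\big[\chi\,(\nabla\chi)'D\xi\,\zeta\big].
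\end{equation}
Choose cutoffs $0\le\chi_n\le1$ with $\chi_n\to1$ pointwise and $|\nabla\chi_n|\le1/n$. Let $A_n=\|\chi_n\nabla^2\varphi\|$.

First take $\zeta=\xi$. Write $\xi=\xi_0+\eta\theta$ with $\xi_0=\nabla(\psi_1+L\psi_2)(\theta)$. By part 2 of Lemma \ref{lem:calc}, $\tr(D\xi_0D\xi_0)$ and $\tr(D\xi_0D\theta)$ are nonnegative, so $\tr(D\xi\,D\xi)\ge\eta^2|\nabla^2\varphi|^2$. Then \eqref{eq:bochner} gives
\[
\eta^2A_n^2\le\|\xi\|\,\|R\|+2C_1A_n\|\xi\|/n,
\]
so the sequence $A_n$ is bounded.

Next take $\zeta=q$. Part 2 of Lemma \ref{lem:calc} gives $\tr(D\xi\,Dq)\ge0$, and so $\E[\chi_n^2q'R]\le2C_1A_n\|q\|/n$. By dominated convergence,
\begin{equation}\label{eq:key}
\E[q'R]\le0 .
\end{equation}

\emph{Step 4: confinement.} Let $p=\nabla\psi_1(\theta)$ and $\bar p=\nabla\psi_1(\bar\theta)$. Since $\theta=\bar\theta+q$,
\begin{equation}\label{eq:decomp}
\xi-\bar p=(L+\eta)q+(p-\bar p)+\eta\bar\theta,\qquad |p-\bar p|\le|q|/\lambda,\qquad|\bar\theta|\le M\sqrt K .
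\end{equation}
Using Lemma \ref{lem:signs} and then the definition of $L$, we have pointwise
\begin{align*}
q'R&=q'\big[Q\bar p+H(\bar p-m)\big]+q'(Q+H)(\xi-\bar p)\\
&\ge(L\lambda-\Lambda/\lambda)|q|^2-\eta\Lambda M\sqrt K\,|q|\\
&=|q|^2-\eta\Lambda M\sqrt K\,|q| .
\end{align*}
Together with \eqref{eq:key}, this gives $\|q\|\le\eta\Lambda M\sqrt K$. By \eqref{eq:decomp}, $\|\xi-\bar p\|\le C_2\eta$ for a constant $C_2$ that does not depend on $\eta$. Since $\bar p$ takes values in $\Delta$, \eqref{eq:EL} yields
\[
\Cov(f,g)\le\E\Big[\max_{z\in\Delta}z'\nabla f\Big]+C_2\eta\,\|\nabla f\| .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:main}}
Let $Q=\Sigma_{22}^{-1}$, $\gamma=w^{[K]}$ and $m=-\mu$. We can write $e=\gamma'Y+\sigma_0Z$, where $\sigma_0>0$ and $Z$ is standard normal and independent of $Y$. Therefore $\gamma'z^S=\E[e\mid Y_S=-\mu_S]=b_S(\mu)$, and $\max_{z\in\Delta}\gamma'z=\bhi(\mu)$.

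\emph{Part 2.} The function $\kappa(r)=r^3/(1+r)$ on $[0,\infty)$ is increasing and convex, has a bounded second derivative, and satisfies $\kappa(0)=\kappa'(0)=\kappa''(0)=0$. So $V_{k,n}(x)=n\,\kappa(\operatorname{dist}(x,I_k))$ is convex and $C^2$ with a bounded second derivative. As $n\to\infty$, $\exp(-V_{k,n})$ decreases to the indicator of $I_k$.

Fix $n$. For $s\in[0,1]$, let $\pi_s$ have density proportional to
\[
\exp\Big(-\tfrac12y'Qy-\sum_kV_{k,n}(y_k+\nu_k-sm_k)\Big).
\]
The derivative of the exponent in $s$ is $g_s(y)=\sum_km_kV_{k,n}'(y_k+\nu_k-sm_k)$. Let
\[
f_s(y)=\Phi\big((\gamma'y-s\bhi(\mu)-x)/\sigma_0\big).
\]
Then $\nabla f_s=a_s\gamma$ and $\partial_sf_s=-a_s\bhi(\mu)$ for a bounded positive function $a_s$. Since $g_s$ grows at most linearly, we may differentiate under the integral. Lemma \ref{lem:cov} then gives
\[
\frac{d}{ds}\E_{\pi_s}[f_s]=\Cov_{\pi_s}(f_s,g_s)-\bhi(\mu)\,\E_{\pi_s}[a_s]\le0 .
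\]
Hence $\E_{\pi_1}[f_1]\le\E_{\pi_0}[f_0]$. Letting $n\to\infty$, dominated convergence gives
\[
\Prb\big(e-\bhi(\mu)>x\mid Y+\nu+\mu\in B\big)\le\Prb\big(e>x\mid Y+\nu\in B\big).
\]
As $x$ is arbitrary, this is the second inequality. The first follows by applying the second to $(\nu+\mu,-\mu)$ in place of $(\nu,\mu)$, since $\bhi(-\mu)=-\blo(\mu)$.

\emph{Part 1.} If $B=-B$, then $\E[e\mid Y\in B]=0$, because $(e,Y)$ and $(-e,-Y)$ have the same distribution. Set $\nu=0$ in part 2 and use the fact that stochastic dominance orders means.

\emph{Part 3.} Suppose that $B$ requires $|\hat\beta_{-k}|\le c_k$ for $k\in S$ and leaves the other coefficients unrestricted. Since $e-Y'w^S$ has mean zero and is independent of $Y_S$,
\begin{equation}\label{eq:limit}
\big|\Bias(\mu;B)-b_S(\mu)\big|=\big|\E_\mu[\bpre'w^S\mid\bpre\in B]\big|\le\sum_{k\in S}c_k|w^S_k| .
\end{equation}
The right side does not depend on $\mu$, which gives the stated limit.

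Now consider the bounded rectangles $\prod_k[-c_k,c_k]$. The bias is continuous in $c\in(0,\infty)^K$, so its range is an interval. Let $c_k\to\infty$ for $k\notin S$, and then $c_k\to0$ for $k\in S$. By \eqref{eq:limit}, the closure of this interval contains every $b_S(\mu)$. It follows that the interval contains $(\blo(\mu),\bhi(\mu))$.

\emph{Part 4.} Let $G(s)=\Bias(s\mu;B)-s\blo(\mu)$ for $s\in\R$. Conditional on passing, $\bpre$ has density proportional to $\exp(-\frac12x'Qx+s\mu'Qx)$ on the bounded set $B$. Thus
\[
G(s)=\gamma'\E_{s\mu}[\bpre\mid\bpre\in B]+s\big(b_{[K]}(\mu)-\blo(\mu)\big)
\]
is real analytic, and $G(s)/s\to b_{[K]}(\mu)-\blo(\mu)$ as $s\to\infty$. By part 2, $G$ is nondecreasing, and $G(0)=0$. If $G(1)=0$, then $G$ vanishes on $[0,1]$, and hence everywhere. This forces $b_{[K]}(\mu)=\blo(\mu)$. The statement about the upper bound follows on replacing $\mu$ by $-\mu$. \hfill$\Box$

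\paragraph{Proof of Corollary \ref{cor:contrast}}
Let $Z\sim\mathcal N(0,I_N)$ be independent of the data. For $t>0$, the vector $(\bpost,A\bpre+\sqrt tZ)$ has a positive definite covariance matrix. By Proposition \ref{prop:main}, $\E[e\mid A\bpre+\sqrt tZ\in B_0]$ lies between the extreme values of
\[
-\Sigma_{12}A_S'(A_S\Sigma_{22}A_S'+tI)^{-1}A_S\mu .
\]
These converge to the stated values as $t\to0$, because $A_S\mu$ is in the range of $A_S\Sigma_{22}A_S'$. The event $A\bpre\in B_0$ has positive probability, and $A\bpre$ is on the boundary of $B_0$ with probability zero. So the conditional expectation converges to $\Bias(\mu;B)$ by dominated convergence. \hfill$\Box$

\paragraph{Proof of Corollary \ref{cor:ci}}
Let $c=z\sqrt{\Sigma_{11}}$. The interval misses $\tau$ only if $e>\bhi(\mu)+c$ or $e<\blo(\mu)-c$. By part 2 of Proposition \ref{prop:main} with $\nu=0$, this has conditional probability at most $\Prb(|e|>c\mid Y\in B)$. Theorem 1 of \citet{sidak} states that $\Prb(|e|\le c,\,Y\in B)\ge\Prb(|e|\le c)\,\Prb(Y\in B)$ for a centered normal vector $(e,Y)$ and a symmetric rectangle $B$. The result follows. \hfill$\Box$

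\paragraph{Proof of Proposition \ref{prop:sign}}
Setting $\mu_0=0$, we have
\begin{equation}\label{eq:parts}
b_S(\mu)=\sum_kw^S_k\,(-\mu_k)=\sum_jW^S_j\,(\mu_{j-1}-\mu_j).
\end{equation}
So Assumption \ref{asm:slopes} is equivalent to $b_S(\mu)\ge0$ for all $S$ and all upward $\mu$. Likewise, Assumption \ref{asm:tails} is equivalent to $b_S(\mu)\ge0$ for all $S$ and all monotone upward $\mu$.

In either case, (a) implies (b) by part 1 of Proposition \ref{prop:main}, and (b) implies (c) trivially. Both classes of trends are closed under positive scaling, so (c) implies (a) by part 3.

If (a) holds and $\Sigma_{12}\ne0$, then $w^{[K]}\ne0$, and \eqref{eq:parts} gives $b_{[K]}(\mu)>0=\blo(\mu)$. The first inequality in \eqref{eq:roth} follows from part 4. For the second, $\tilde\beta_{post}$ is independent of $\bpre$ and has mean $\beta_{post}+b_{[K]}(\mu)$. \hfill$\Box$

\medskip
The remaining proofs use an explicit formula for the slopes. Fix $S$, and let $T=S\cup\{0\}$ and $n=|T|$. Let $\Omega$ be the covariance matrix of $(\eps_{-k})_{k\in T}$, let $r=(\Cov(\eps_{-k},\eps_1))_{k\in T}$, and let $\iota$ be a vector of ones. In the stationary cases I normalize $\Var(\eps_t)=1$.

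\begin{lem}\label{lem:slopes}
Suppose that $\Omega$ is invertible, and let $u=\Omega^{-1}r$ and $v=\Omega^{-1}\iota$. Then for $k\in S$,
\[
w^S_k=u_k+(1-\iota'u)\frac{v_k}{\iota'v}.
\]
\end{lem}

\begin{proof}
We have $e-\sum_{k\in S}\omega_kY_k=\eps_1-\sum_{k\in T}\omega_k\eps_{-k}$, where $\omega_0=1-\sum_{k\in S}\omega_k$. The slopes therefore minimize $\omega'\Omega\omega-2r'\omega$ subject to $\iota'\omega=1$. The first-order condition says that $\omega-u$ is a multiple of $v$, and the constraint determines the multiple.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:up}}
In each case I show that $w^S_k>0$ for $k\in S$. This also implies $\Sigma_{12}\ne0$.

\emph{Part 1.} Here $u=0$ and $v_k=1/\Var(\eps_{-k})>0$.

\emph{Part 2.} Here $r$ is $\rho$ times the column of $\Omega$ indexed by $0$. So $u_0=\rho$, the other entries of $u$ vanish, and $w^S_k=(1-\rho)v_k/\iota'v$.

Write $T=\{0=k_0<\dots<k_{n-1}\}$. Let $a_i=\rho^{k_i-k_{i-1}}$ for $1\le i\le n-1$, and let $a_0=a_n=0$. By the Markov property,
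\[
x'\Omega^{-1}x=x_{k_0}^2+\sum_{i=1}^{n-1}\frac{(x_{k_i}-a_ix_{k_{i-1}})^2}{1-a_i^2}.
\]
Taking half the gradient at $x=\iota$ gives
\[
v_{k_i}=\frac1{1+a_i}-\frac{a_{i+1}}{1+a_{i+1}}=\frac{1-a_ia_{i+1}}{(1+a_i)(1+a_{i+1})}>0 .
\]

\emph{Part 3.} Suppose that $\sum_j|\rho_j|\le a<1/4$. The absolute row and column sums of $\Omega-I$ are at most $2a$, and $\sum_k|r_k|\le a$. The Neumann series for $\Omega^{-1}$ gives
\[
\sum_k|u_k|\le\frac a{1-2a},\qquad\frac{1-4a}{1-2a}\le v_k\le\frac1{1-2a}.
\]
Thus $v_k/\iota'v\ge(1-4a)/n$, and Lemma \ref{lem:slopes} yields
\begin{equation}\label{eq:weak}
w^S_k\ge-|u_k|+\frac{(1-3a)(1-4a)}{(1-2a)\,n}.
\end{equation}
For $a=1/(K+8)$ we have $(1-3a)(1-4a)>1-7a=(K+1)a\ge na$. The right side of \eqref{eq:weak} is therefore positive. \hfill$\Box$

\paragraph{Proof of Proposition \ref{prop:mono}}
\emph{Part 1.} With $T=\{0=k_0<\dots<k_{n-1}\}$ as above, let $d_i=\eps_{-k_i}-\eps_{-k_{i-1}}$ for $1\le i\le n-1$. Since $Y_{k_i}=d_1+\dots+d_i$, the slope on $d_i$ in the regression of $e$ on $d$ is $W^S_{k_i}$.

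The variables $-d_i$ are sums of first differences over disjoint blocks of pre-treatment periods. Hence $\Cov(d,e)\ge0$ entrywise, and $\Var(d)$ is positive definite with nonpositive off-diagonal entries. Such a matrix has an entrywise nonnegative inverse \citep[Chapter 6]{bp}. So $W^S_{k_i}\ge0$. Every other $W^S_j$ equals one of these or is zero.

\emph{Part 2.} Let $a=\sum_jj|\rho_j|<1/6$, so that \eqref{eq:weak} applies. Consider the norm $|x|_*=\sum_{k\in T}(k+1)|x_k|$. We have $|r|_*\le a$.

For $l\ge0$ and $j\ge1$, the sum of $(k+1)/(l+1)$ over $k\ge0$ with $|k-l|=j$ is at most $\max\{2,1+j\}\le2j$. The operator norm of $\Omega-I$ with respect to $|\cdot|_*$ is therefore at most $2a$. It follows that $|u|_*\le a/(1-2a)$.

Fix $j\ge1$, and let $n_j$ be the number of $k\in S$ with $k\ge j$. If $n_j=0$, then $W^S_j=0$. Otherwise $n\le j+n_j\le(j+1)n_j$, and $\sum_{k\ge j}|u_k|\le|u|_*/(j+1)$. Summing \eqref{eq:weak} over $k\in S$ with $k\ge j$,
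\[
W^S_j\ge\frac{(1-3a)(1-4a)-a}{(1-2a)(j+1)}=\frac{1-6a}{j+1}>0 .
\]
In particular $\Sigma_{12}\neq0$. \hfill$\Box$

\paragraph{Proof of Proposition \ref{prop:rev}}
Take $S=[K]$. By part 3 of Proposition \ref{prop:main}, it suffices to find a trend in the relevant class with $b_{[K]}(\mu)<0$ and then scale it up. By \eqref{eq:parts}, it is enough to show that $W^{[K]}_K<0$ in part 1 and that $w^{[K]}_1<0$ in part 2.

\emph{Part 1.} The covariance matrix of $(\eps_{-K},\dots,\eps_1)$ is positive definite because $a<1$. We have $\Omega=I$ and $r_K=-a$, and the other entries of $r$ vanish. By Lemma \ref{lem:slopes},
\[
W^{[K]}_K=w^{[K]}_K=-a+\frac{1+a}{K+1}=\frac{1-aK}{K+1}<0 .
\]

\emph{Part 2.} Here $\Omega$ is tridiagonal, $r_0=\rho_1$, and the other entries of $r$ vanish. The leading principal minors $D_i$ of $\Omega$ are positive and satisfy $D_i=D_{i-1}-\rho_1^2D_{i-2}\le D_{i-1}$. The cofactor formula gives
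\[
u_1=-\rho_1^2\,D_{K-1}/D_{K+1}\le-\rho_1^2 .
\]
The Neumann series gives $|v_k|\le1/(1-2|\rho_1|)$, so $v_1$ and $\iota'u=\rho_1v_0$ are bounded uniformly in $K$. Finally, $\Omega\preceq2I$ implies $\iota'v\ge(K+1)/2$. By Lemma \ref{lem:slopes}, $w^{[K]}_1\le-\rho_1^2+O(1/K)$, which is negative for large $K$. \hfill$\Box$

\end{document}
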